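\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=1.25in,vmargin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\newcommand{\MCG}{\Mod^{\pm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1}}

\title[Local superrigidity of normal subgroups]{Local superrigidity for normal subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a normal subgroup of the mapping class group of a closed surface of genus $g$, containing an element with nonperipheral support in a subsurface of genus $k$ with connected boundary. Brendle and Margalit proved that automorphisms and commensurations of $N$ are geometric if $g\ge 3k+1$. We prove that if $g\geq 4k+1$, then every injective homomorphism from $N$ to the extended mapping class group of any surface $\Sigma$ with $|\chi(\Sigma)|\le 2g-2$ is induced by a homeomorphism. Nothing is assumed about the image, normality can be replaced by a local condition, and a finite piece of the multiplication table of $N$ already forces the conclusion on any given finite set. As an application, $N$ is determined among normal subgroups by its existential first-order theory.
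\end{abstract}

\maketitle

\section{Introduction}

Write $S_g$ for the closed oriented surface of genus $g$. For a compact orientable surface $\Sigma$, let $\MCG(\Sigma)$ be the group of isotopy classes of its homeomorphisms, with boundary components treated as punctures. Let $\Mod(\Sigma)$ be the orientation-preserving subgroup.

\p{Normal subgroups.} Brendle and Margalit \cite{BM} showed that a normal subgroup $N$ of $\Mod(S_g)$ with an element of small support remembers the surface: every isomorphism between finite-index subgroups of $N$ is conjugation by an element of $\MCG(S_g)$. Our main result, Theorem~\ref{main}, replaces these isomorphisms by arbitrary embeddings into mapping class groups of surfaces no larger than $S_g$. It also applies to maps defined only on a finite subset of $N$.

\p{Regions.} As in \cite{BM}, the algebraic problem reduces to a problem about disjointness of subsurfaces. An automorphism permutes the supports that occur in $N$. An embedding need not do so: a priori it can replace a support of large genus by a one-holed torus, or by a disconnected subsurface. Most of our work goes into showing that it cannot lower Euler characteristics in absolute value.

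\subsection{Results on normal subgroups}

We begin with the definitions needed for the statement.

\p{Rich subgroups.} A \emph{region} is a compact connected subsurface of $S_g$ with nonempty essential boundary, taken up to isotopy. It has \emph{type $(p,b)$} if it has genus $p$, has $b$ boundary components, and has connected complement. A subgroup $H\le\MCG(S_g)$ is \emph{$k$-rich} if each region of type $(k,1)$ is the support of two independent partial pseudo-Anosov elements of $H$. This property passes to overgroups and to finite-index subgroups.

The invariant $\hat g(N)$ of \cite{BM} is the least $k$ for which there are a pure element $f\in N$ and a region $Q$, inside a region of type $(k,1)$, such that one Nielsen--Thurston component of $f$ is nonperipheral in $Q$ and the others are disjoint from $Q$. If $N$ is normal in $\Mod(S_g)$ or $\MCG(S_g)$ and $\hat g(N)\le k<g$, then $N$ is $k$-rich (Lemma~\ref{normalrich}).

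\p{Targets and local embeddings.} A \emph{target} is a compact connected orientable surface $\Sigma$ with $2-2g\le\chi(\Sigma)<0$. If $E$ is a subset of a group, a \emph{local embedding} of $E$ in another group is an injective map $\phi$ with $\phi(xy)=\phi(x)\phi(y)$ whenever $x,y,xy\in E$.

\begin{theorem}\label{main}
Let $k\ge1$ and $g\ge 4k+1$. Let $H$ be a $k$-rich subgroup of $\MCG(S_g)$, for instance a finite-index subgroup of a normal subgroup $N$ with $\hat g(N)\le k$.
\begin{enumerate}
\item Every injective homomorphism from $H$ to $\MCG(\Sigma)$, where $\Sigma$ is a target, is conjugation by a homeomorphism $S_g\to\Sigma$, unique up to isotopy.
\item Every finite set $F\subset H$ lies in a finite set $E\subset H$ with the following property. For each target $\Sigma$ and each local embedding $\phi\colon E\to\MCG(\Sigma)$ there is a homeomorphism $h\colon S_g\to\Sigma$ with $\phi(f)=hfh^{-1}$ for all $f\in F$.
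\end{enumerate}
\end{theorem}

\p{The hypotheses.} Some bound on $k$ is necessary. For $g=2k$, Clay, Mangahas and Margalit \cite{CMM} construct $k$-rich normal subgroups that are infinite free products, and these have uncountably many automorphisms. Some bound on $\Sigma$ is also necessary, since a finite-index subgroup of $\Mod(S_g)$ lifts to a double cover. The price of our stronger conclusion is the constant $4$. The theorem of \cite{BM} holds for $g\ge3\hat g(N)+1$, and for $g\le4\hat g(N)$ it does not follow from ours.

\p{Prior results.} Ivanov \cite{Iv97} determined the commensurations of $\Mod(S_g)$. Injective homomorphisms defined on the whole group, or on a finite-index subgroup, were studied by Ivanov--McCarthy \cite{IM}, Irmak \cite{Ir}, Behrstock--Margalit \cite{BeM} and Shackleton \cite{Sh}; Gurieva \cite{Gu} gives a measurable analogue. Brendle and Margalit \cite{BMK} proved that the Johnson kernel is co-Hopfian, and Kida \cite{Ki} classified its injections into the Torelli group. All of these groups contain powers of Dehn twists, whereas a rich subgroup need not. McLeay \cite{Mc} extended the commensurator theorem of \cite{BM} to punctured surfaces. Conditions that replace normality by an abundance of twists appear in work of Hensel \cite{He} and of Horbez--Wade \cite{HW}.

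\p{Applications and examples.} The values of $\hat g$ recorded in \cite{BM} show that Theorem~\ref{main} applies to the group generated by the $n$th powers of Dehn twists for $g\ge5$, to every term of the Johnson filtration for $g\geq9$, and to every term of the Magnus filtration for $g\ge13$. It also applies for $g\geq 5$ to any subgroup containing a nontrivial power of each nonseparating Dehn twist, even if the exponents are unbounded.

\begin{cor}
For $H$ as in Theorem~\ref{main}, the groups $\Aut H$ and $\Comm H$ are the normalizer and the commensurator of $H$ in $\MCG(S_g)$. If $H$ has finite index in a normal subgroup $N$ of $\Mod(S_g)$, then $H$ is co-Hopfian.
\end{cor}

The first statement is part (1) applied to $H$ and its finite-index subgroups. For the second, suppose $hHh^{-1}\le H$. Since $h^2$ normalizes $N$, the groups $h^2Hh^{-2}\le H$ have the same index in $N$, so they are equal.

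\p{Application: recognizing a normal subgroup.} Chen's corollary in \cite{BM} says that isomorphic normal subgroups with elements of small support are equal. Part (2) of Theorem~\ref{main} shows that much less than an isomorphism is needed.

\begin{cor}
Let $N$ be normal in $\MCG(S_g)$ with $g\ge4\hat g(N)+1$, and let $M$ be any normal subgroup of $\MCG(S_{g'})$ with $2\le g'\le g$. The following are equivalent:
\begin{enumerate}
\item $g'=g$ and $N\le M$;
\item every finitely generated subgroup of $N$ embeds in $M$;
\item every existential sentence that is true in $N$ is true in $M$.
\end{enumerate}
In particular, if $M$ and $N$ have the same existential theory, then $M=N$.
\end{cor}

Only the implication from (3) to (1) needs proof. Given a finite $F\subset N$, take $E$ as in the theorem. The existence of a local embedding of $E$ is an existential sentence, so $E$ embeds locally in $M$. Hence $g'=g$ and a conjugate of $F$ lies in $M$, so $F\subset M$. For the last statement, $N\le M$ gives $\hat g(M)\le\hat g(N)$, and the two groups can be interchanged.

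\p{A possible sharpening.} Brendle and Margalit conjectured that $g\ge2\hat g(N)+1$ suffices for automorphisms. We have not settled the corresponding question for embeddings.

\begin{question}
Does Theorem~\ref{main} hold for $2k+1\le g\le 4k$?
\end{question}

\subsection{Results on regions}

Containment and disjointness of regions are understood up to isotopy. We write $W^c$ for the closure of the complement of $W$, and call $W$ \emph{large} if its genus is at least $k$.

\p{Models.} Give each target $\Sigma$ a hyperbolic metric with geodesic boundary. A \emph{domain} is a nonempty open set obtained by deleting a possibly empty geodesic multicurve from the interior of $\Sigma$ and taking a union of components, none a pair of pants. A \emph{model} of a set $\E$ of large regions assigns to each $W\in\E$ a domain $\psi(W)$ in a fixed target, so that
\begin{itemize}
\item[(M1)] if $V\subset W$, then $\psi(V)\subset\psi(W)$;
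\item[(M2)] $V$ and $W$ are disjoint if and only if $\psi(V)\cap\psi(W)=\emptyset$.
\end{itemize}

\begin{theorem}\label{models}
Let $g\ge4k+1$, and let $\X$ be a finite set of regions of type $(2k+1,1)$. There is a finite set $\E$ of large regions, containing the members of $\X$ and their complements, with the following property. For each model $\psi$ of $\E$ in a target $\Sigma$, there is a homeomorphism $h\colon S_g\to\Sigma$ such that, for all $W\in\X$, the domain $\psi(W)$ is isotopic to the interior of $h(W)$ and $\psi(W^c)$ is dense in the complement of $\psi(W)$.
\end{theorem}

\p{Prior results.} Condition (M2) is a version of Irmak's superinjectivity \cite{Ir}. Finite rigid sets were introduced by Aramayona--Leininger \cite{AL} for the curve complex, and Huang--Tshishiku \cite{HT} found them in the complex of separating curves. In those results curves are sent to curves; here the topology of $\psi(W)$ is not prescribed.

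\subsection{Plan of the paper}

Write $|W|=-\chi(W)$, and likewise for domains.

\p{Euler characteristics.} In Section~\ref{sec:euler} we cut a region along arcs, one at a time. This produces chains like the linear simplices of \cite{BM}. Each cut lowers $|\psi(W)|$ by at least one. The key point is a dichotomy: either $|\psi(W)|\ge|W|$, or some cut lowers $|\psi(W)|$ by at least two. The second alternative cannot continue for long, so $|\psi(W)|\geq|W|$ once $|W|\ge4k-2$.

\p{Charts.} In Section~\ref{sec:charts} we apply this bound to a region and its complement, which forces equality. We then build a homeomorphism on the region by following flips of triangulations, in the manner of Irmak--McCarthy \cite{IrM}. Putman's trick \cite{Pu} shows that these homeomorphisms fit together.

\p{Normal subgroups.} In Section~\ref{sec:groups} we obtain a model from a local embedding and deduce Theorem~\ref{main}.

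\section{Euler characteristics}\label{sec:euler}

In this section we prove the lower bound on $|\psi(W)|$, Proposition~\ref{descent}. Throughout, $g\ge4k+1$, $\psi$ is a model, and $m(W)=|\psi(W)|$.

\p{Finiteness convention.} Each assertion in Sections~\ref{sec:euler} and~\ref{sec:charts} is to be applied to finitely many regions, arcs and curves of $S_g$, fixed in advance. It is claimed for all models defined on a certain finite set of regions, namely the regions used in its proof and in the assertions that the proof invokes. These regions are always chosen in $S_g$, independently of $\Sigma$ and $\psi$. The set $\E$ of Theorem~\ref{models} will be a finite union of such sets.

\p{Domains.} A domain $\Omega$ has area $2\pi|\Omega|$. Its path-metric completion $\hat\Omega$ is a compact surface with geodesic boundary. Each component of a domain is filled by its simple closed geodesics. Consequently, a domain that meets $\Omega$ contains a simple closed geodesic that meets $\Omega$.

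\p{Arcs.} Arcs are essential and simple, and are taken up to isotopy with endpoints free to move on the boundary. In $\hat\Omega$ we represent them by geodesics orthogonal to the boundary. If $W$ has connected complement and $\alpha$ is a nonseparating arc in $W$, let $W_\alpha$ be the region obtained by cutting along $\alpha$. It has connected complement and $|W_\alpha|=|W|-1$. For nonseparating arcs $\alpha$ and $\beta$,
\begin{equation}\label{distinct}
W_\beta\subset W_\alpha\quad\Longrightarrow\quad\alpha=\beta.
\end{equation}
Indeed, $\alpha$ then lies in the pair of pants spanned by $\beta$ and the boundary components it meets. Every arc of $W$ in that pair of pants other than $\beta$ separates $W$.

\begin{lemma}\label{strict}
If $W^c$ and $W_\alpha$ are large regions, then $m(W_\alpha)<m(W)$.
\end{lemma}

\begin{proof}
The large region $(W_\alpha)^c$ is disjoint from $W_\alpha$ but not from $W$. Its image is an open set that meets $\psi(W)$ and misses the closure of $\psi(W_\alpha)$. So $\psi(W)$ has strictly greater area than its subset $\psi(W_\alpha)$.
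\end{proof}

\begin{lemma}\label{two}
Suppose $W^c$ is connected of genus at least $2k$. Let $\alpha$ and $\beta$ be disjoint, possibly parallel, nonseparating arcs of $W$. There are disjoint large regions $U$ and $U'$, neither disjoint from $W$, with $U$ disjoint from $W_\alpha$ and $U'$ disjoint from $W_\beta$.
\end{lemma}

\begin{proof}
Put $Y=W^c$. We join the ends of $\beta$ by an arc $\beta'$ in $Y$, as follows.
\begin{itemize}
\item If they lie on different boundary components, take any such arc.
\item If they bound an interval of $\partial Y$ containing no end of $\alpha$, take $\beta'$ parallel to that interval.
\item Otherwise the ends of $\alpha$ and $\beta$ alternate on one boundary component. Take $\beta'$ nonseparating.
\end{itemize}
Cut $Y$ along $\beta'$, discard the disk in the second case, and call the resulting connected surface $Y_0$. Attach a band along $\alpha$ to obtain $Y_1$. In the first two cases $Y_0$ has the genus of $Y$. In the third, the cut loses one unit of genus, and the band restores it because it joins the two new boundary components. So $Y_1$ has genus at least $2k$.

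Choose a subsurface $R\subset Y_0$ of genus $k$ with connected boundary, and join it to $\beta'$ by an arc $\tau$. Let $U'$ be a neighborhood of $\beta\cup\beta'\cup\tau\cup R$, and let $U$ be the rest of $Y_1$. Fill in any complementary disks. Both regions have genus at least $k$, and they are disjoint from $W_\beta$ and $W_\alpha$ respectively. The region $U$ contains a closed curve whose intersection with $W$ is $\alpha$. Some curve of $W$ meets $\alpha$ once, so $U$ is not disjoint from $W$. The same argument applies to $U'$.
\end{proof}

\p{Tight arcs.} Suppose $W^c$ is connected of genus at least $2k$. A nonseparating arc $\alpha$ of $W$ is \emph{tight} if $W_\alpha$ is large and $m(W_\alpha)=m(W)-1$. Put $\Omega=\psi(W)$. Since $\Omega$ misses $\psi(W^c)$, every component of $\hat\Omega$ has boundary.

\begin{lemma}\label{tight}
Each tight arc $\alpha$ determines an arc $\theta(\alpha)$ of $\hat\Omega$ so that:
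\begin{enumerate}
\item a large region $V\subset W$ lies in $W_\alpha$ if and only if $\psi(V)$ misses $\theta(\alpha)$;
\item distinct tight arcs have distinct images;
\item disjoint tight arcs have disjoint images.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $B_\alpha=\Omega\setminus\overline{\psi(W_\alpha)}$ has geodesic boundary and area $2\pi$. It is therefore a pair of pants or a one-holed torus. If a large region $U$ is disjoint from $W_\alpha$ but not from $W$, then $\psi(U)$ contains a simple closed geodesic $o$ with
\[
\emptyset\ne o\cap\Omega\subset B_\alpha .
\]
Applying Lemma~\ref{two} to two parallel copies of $\alpha$ gives two such geodesics that are disjoint.

Suppose $B_\alpha$ is a one-holed torus. If its boundary were inside $\Omega$, both geodesics would lie in $B_\alpha$, where any two simple closed geodesics meet. So $B_\alpha$ is a component of $\Omega$. We let $\theta(\alpha)$ be a fixed arc in it.

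Suppose $B_\alpha$ is a pair of pants. Then $o\cap\Omega$ consists of arcs, so some cuff of $B_\alpha$ lies in $\partial\hat\Omega$. Not all three do, since $\Omega$ is a domain. If exactly one does, let $\theta(\alpha)$ be the unique arc of $B_\alpha$ with both ends on that cuff. If two do, let $\theta(\alpha)$ be the arc joining them.

In every case, the components of negative Euler characteristic of $\hat\Omega$ cut along $\theta(\alpha)$ make up $\hat\Omega\setminus B_\alpha$, up to isotopy. So a domain in $\Omega$ misses $\theta(\alpha)$ exactly when it misses $B_\alpha$. If $V\subset W_\alpha$, then $\psi(V)$ misses $B_\alpha$ by (M1). Conversely, the image of $(W_\alpha)^c$ meets $\Omega$ only in $B_\alpha$. So if $\psi(V)$ misses $B_\alpha$, then (M2) gives $V\subset W_\alpha$. This proves (1). Statement (2) follows from (1) and \eqref{distinct}.

For (3), let $\alpha$ and $\beta$ be distinct and disjoint. Suppose first that $B_\alpha$ is a component of $\Omega$. If it contained $B_\beta$, the two would have the same closure, and (1) would give $W_\beta\subset W_\alpha$. So $\theta(\alpha)$ and $\theta(\beta)$ lie in different components. We may therefore assume that $B_\alpha$ and $B_\beta$ are both pairs of pants.

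Lemma~\ref{two} now provides disjoint arcs $\ell\subset B_\alpha$ and $\ell'\subset B_\beta$ of $\hat\Omega$. Either $\ell=\theta(\alpha)$, or $\ell$ cuts off an annulus around a boundary component and $\theta(\alpha)$ is the arc crossing this annulus. In both cases every arc disjoint from $\ell$ is disjoint from $\theta(\alpha)$. So $\ell'$ is disjoint from $\theta(\alpha)$. The same reasoning applied to $\ell'$ shows that $\theta(\beta)$ is disjoint from $\theta(\alpha)$.
\end{proof}

\p{The descent.} We regard boundary components as ideal vertices. A compact surface $X$ whose components all have boundary and negative Euler characteristic carries at most $3|X|$ distinct disjoint arcs. Equality holds exactly for triangulations.

\begin{prop}\label{descent}
Let $W$ have type $(p,b)\ne(k,1)$, with $p\ge k$ and $b\le3$. Suppose $W^c$ has genus at least $2k$. Then
\[
m(W)\ \ge\ \min\{\,|W|,\ 2|W|-4k+2\,\}.
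\]
In particular, $m(W)\ge|W|$ if $|W|\ge4k-2$.
\end{prop}

\begin{proof}
We induct on $|W|$. If $W$ has type $(k,2)$, cut along an arc joining its boundary components. Lemma~\ref{strict} gives $m(W)\ge2$, as required.

Otherwise fix a triangulation $\Delta$ of $W$ as follows. For $b=1$ or $b=2$, triangulate by diagonals the $4p$-gon or the $(4p+2)$-gon, respectively, with opposite sides identified. No side or diagonal separates the surface. For $b=3$, cone the $(4p+2)$-gon from its center. Then every arc joins two different boundary components.

Cutting along an arc of $\Delta$ changes the type from $(p,1)$ to $(p-1,2)$, from $(p,2)$ to $(p,1)$ or $(p-1,3)$, and from $(p,3)$ to $(p,2)$. When $b\leq2$ we have $p\geq k+1$. So $W_\alpha$ satisfies the hypotheses of the proposition for every $\alpha\in\Delta$.

If all $3|W|$ arcs of $\Delta$ are tight, Lemma~\ref{tight} gives $3|W|$ distinct disjoint arcs in $\hat\Omega$, and so $m(W)\ge|W|$. If some $\alpha\in\Delta$ is not tight, Lemma~\ref{strict} and the inductive hypothesis give
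\[
m(W)\ge m(W_\alpha)+2\ge\min\{|W|+1,\ 2|W|-4k+2\}.\qedhere
\]
\end{proof}

\section{Charts}\label{sec:charts}

In this section we prove Theorem~\ref{models}. Put $p=2k+1$, and call a region of type $(p,1)$ a \emph{chart region}. We first construct a homeomorphism on each chart region and then compare these homeomorphisms.

Let $W$ be a chart region and let $\Omega=\psi(W)$. Proposition~\ref{descent} applies to $W$ and to $W^c$, since both have genus at least $2k$. Hence
\[
2g-2\ \ge\ |\Sigma|\ \ge\ m(W)+m(W^c)\ \ge\ |W|+|W^c|\ =\ 2g-2 .
\]
So $m(W)=|W|=4k+1$, and $\psi(W^c)$ is dense in the complement of $\Omega$. The proposition also applies to each $W_\alpha$. With Lemma~\ref{strict}, it shows that every nonseparating arc of $W$ is tight.

Suppose that cutting $W$ along two disjoint arcs $\alpha$ and $\beta$ leaves a connected region $W_{\alpha\beta}$. This region has type $(2k,1)$ or $(2k-1,3)$, so in the same way
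\begin{equation}\label{ranktwo}
m(W_{\alpha\beta})=|W|-2 .
\end{equation}

\p{The fan triangulation.} Present $W$ as a $4p$-gon $\Pi$ with opposite sides identified, and call the resulting arcs $x_1,\dots,x_{2p}$, in order. Let $\Delta$ be the triangulation of $\Pi$ by the diagonals from one vertex. In $H_1(W,\partial W;\Z/2)$ the $x_i$ form a basis, and the diagonals have classes
\[
x_1+\dots+x_j\quad(2\le j\le 2p),\qquad x_j+\dots+x_{2p}\quad(2\le j\le2p-1).
\]
Thus \emph{the arcs of $\Delta$ have distinct nonzero classes}. In particular, two triangles of $\Delta$ share at most one side. Recall also that an arc of $W$ is nonseparating exactly when its class is nonzero.

\begin{lemma}\label{fan}
There is a homeomorphism $h_W\colon W\to\hat\Omega$ that agrees with $\theta$ on $\Delta$.
\end{lemma}

\begin{proof}
Since $m(W)=|W|$, the arcs of $\theta(\Delta)$ triangulate $\hat\Omega$. No triangle is self-folded. For if a loop $\theta(\beta)$ enclosed a repeated side $\theta(\alpha)$, then $\psi(W_\beta)$ would miss $\theta(\alpha)$, contrary to Lemma~\ref{tight}(1) and \eqref{distinct}.

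We claim that if three nonseparating arcs $\alpha,\beta,\gamma$ bound a triangle in $W$, then cutting $\hat\Omega$ along their images produces a disk. The classes of $\alpha$ and $\beta$ are independent, so $V=W_{\alpha\beta}$ is connected. It misses all three arcs, so $\psi(V)$ misses their images. If the cut surface had no disk, it would follow that $m(V)\le|W|-3$. This contradicts \eqref{ranktwo} and proves the claim.

Suppose the triangle belongs to $\Delta$. If the disk contained a further arc $\theta(\epsilon)$ with $\epsilon\in\Delta$, then $\psi(V)$ would miss that arc, and $V$ would lie in $W_\epsilon$. The homology of $V$ is the annihilator of the classes of $\alpha$ and $\beta$. So the class of $\epsilon$ would lie in their span, which is impossible. The disk is therefore a single triangle, with sides $\theta(\alpha),\theta(\beta),\theta(\gamma)$.

Both triangulations have $2|W|$ triangles, so we obtain a bijection between their triangles, compatible with $\theta$. In particular $\hat\Omega$ is connected. Also, the arcs of $\Delta$ and of $\theta(\Delta)$ satisfy the same linear relations in mod $2$ relative homology, because such relations are generated by triangles.

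Map each triangle to its partner, respecting sides. It remains to show that the two maps defined along an arc $\alpha\in\Delta$ agree in direction. Let $a,b,c,d$ be the sides of the quadrilateral with diagonal $\alpha$, in cyclic order, with $a$ and $b$ in the same triangle. These four arcs are distinct. The other diagonal $\alpha'$ bounds a triangle with $b$ and $c$, so it is nonseparating. By Lemma~\ref{tight}, the arc $\theta(\alpha')$ is the other diagonal of the quadrilateral around $\theta(\alpha)$.

If the directions disagreed, $\theta(\alpha')$ would bound a triangle with $\theta(b)$ and $\theta(d)$. By the claim, the arcs $\theta(\alpha'),\theta(b),\theta(c)$ cut off a disk. Since $|\Omega|>2$, they separate $\hat\Omega$, and their classes are dependent. Hence $\theta(b),\theta(c),\theta(d)$ are dependent, and so are $b,c,d$. But these three classes are distinct and nonzero, and their sum is the nonzero class of $a$. This contradiction shows that the maps glue to a homeomorphism.
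\end{proof}

Since $\hat\Omega$ has one boundary component, we may regard $h_W$ as an embedding of $W$ in $\Sigma$. We call it the \emph{chart} of $W$.

\begin{lemma}\label{allarcs}
We have $\theta(\alpha)=h_W(\alpha)$ for every nonseparating arc $\alpha$ of $W$. Moreover, the closure of $\psi(W_{\alpha\beta})$ is the geodesic representative of $h_W(W_{\alpha\beta})$.
\end{lemma}

\begin{proof}
Call a triangulation \emph{good} if all its arcs are nonseparating. If $\theta$ and $h_W$ agree on a good triangulation, then by Lemma~\ref{tight} they agree on any good triangulation obtained from it by a flip. Let $\mathcal T$ be the set of triangulations reached from $\Delta$ by flips through good triangulations. All triangulations of $\Pi$ by diagonals are good, and any two are related by flips, so they lie in $\mathcal T$. The group $\Mod(W)$ is transitive on nonseparating arcs, so for the first statement it suffices to show that it preserves $\mathcal T$.

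Let $c$ be a nonseparating curve that meets each $x_i$ at most once. It crosses $\Pi$ in disjoint chords, with at most one endpoint on each side. For each chord take the convex hull of the two sides it joins. These hulls have disjoint interiors. Triangulating the hulls and the rest of $\Pi$ gives $\Delta'\in\mathcal T$ such that $c$ meets each arc of $\Delta'$ at most once.

The triangles crossed by $c$ form an annulus with core $c$. As $c$ is not peripheral, each boundary circle of this annulus contains a side of one of these triangles. Any two triangulations of such an annulus by arcs crossing the core are related by flips among arcs crossing the core. Each of these arcs meets $c$ once and so is nonseparating. Hence $T_c(\Delta')\in\mathcal T$, and the twist $T_c$ preserves $\mathcal T$.

Now let $c_1$ be the curve crossing only $x_1$. For $2\le i\le2p$, let $c_i$ be the curve formed by the two chords cutting off the corners of $\Pi$ between $x_{i-1}$ and $x_i$. These curves form a chain. A boundary component $c_0$ of a neighborhood of $c_1\cup c_2\cup c_3$ crosses $x_1,x_2,x_3$ once each and crosses no other $x_i$. The curves $c_0,\dots,c_{2p}$ are a Humphries system, so their twists generate $\Mod(W)$ \cite[Section 4.4]{FM}. This proves the first statement.

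For the second, $\psi(W_{\alpha\beta})$ misses $h_W(\alpha)$ and $h_W(\beta)$. So it lies in the geodesic representative of $h_W(W_{\alpha\beta})$, and by \eqref{ranktwo} the two have equal area.
\end{proof}

\p{Comparing charts.} Two chart regions $W$ and $W'$ are \emph{adjacent along $V$} if $V=W_\alpha=W'_{\alpha'}$ for nonseparating arcs $\alpha$ and $\alpha'$.

\begin{lemma}\label{compare}
If a nonseparating curve $c$ lies in chart regions $W$ and $W'$, then $h_W(c)=h_{W'}(c)$. Moreover, $\Sigma$ can be oriented so that the charts preserve orientation.
\end{lemma}

\begin{proof}
Suppose first that $W$ and $W'$ are adjacent along $V$, and that $c$ is nonseparating in $V$. Choose an arc $\beta_1$ in $V\setminus c$ joining the two boundary components of $V$. Let $\beta_2$ be its image under a high power of a pseudo-Anosov map of $V\setminus c$ fixing each boundary component. Then $c$ is the only essential curve lying in both $V_{\beta_1}$ and $V_{\beta_2}$. Lemma~\ref{allarcs} gives $h_W(V_{\beta_i})=h_{W'}(V_{\beta_i})$ for $i=1,2$. Hence $h_W(c)=h_{W'}(c)$.

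For the general case we use Putman's trick \cite{Pu}. The mapping class group of $S_g$ cut along $c$, with boundary fixed pointwise, acts transitively on the chart regions containing $c$. It has a standard generating set of twists \cite[Section 4.4]{FM} whose curves all miss $\partial W$, with one exception $d$. The curve $d$ meets $W$ in a single arc $\alpha$ that does not separate $W\setminus c$. The other twists preserve $W$. The regions $T_d^{\pm1}(W)$ are adjacent to $W$ along $W_\alpha$, and $c$ is nonseparating in $W_\alpha$. So any two chart regions containing $c$ are joined by a finite sequence of adjacencies of the kind already treated.

The same argument with $\Mod(S_g)$ joins any two chart regions by adjacencies. Charts adjacent along $V$ agree on $a$, $b$ and $T_a(b)$, where $a$ and $b$ are curves of $V$ meeting once. As $T_a(b)\ne T_a^{-1}(b)$, they induce the same orientation on $\Sigma$.
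\end{proof}

\p{Finishing the proof.} For a nonseparating curve $c$, let $\lambda(c)$ be its image under the chart of a fixed chart region containing it. By Lemma~\ref{compare}, it can be computed in any such region.

\begin{proof}[Proof of Theorem~\ref{models}]
Let $\mathcal H=\{c_0,\dots,c_{2g}\}$ be a Humphries system in $S_g$, labeled as in the proof of Lemma~\ref{allarcs}. Any two of its curves lie in a common chart region, and so do the four curves $c_0,\dots,c_3$. Therefore $\lambda(c_1),\dots,\lambda(c_{2g})$ is a chain, and $\Sigma$ has genus at least $g$. Being a target, $\Sigma$ is closed of genus $g$.

Choose an orientation-preserving homeomorphism $h\colon S_g\to\Sigma$ with $h(c_i)=\lambda(c_i)$ for $i\ge1$. The curve $\lambda(c_0)$ is one of the two boundary components of a neighborhood of $h(c_1\cup c_2\cup c_3)$. The hyperelliptic involution of the chain exchanges these two curves, so we may also arrange that $h(c_0)=\lambda(c_0)$.

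Suppose $\lambda=h$ on $f(\mathcal H)$ for some $f\in\Mod(S_g)$. Any $a,b\in f(\mathcal H)$ lie in a common chart region, so
\[
\lambda(T_a^{\pm1}(b))=T_{\lambda(a)}^{\pm1}(\lambda(b))=h(T_a^{\pm1}(b)).
\]
Taking $a=f(c_i)$ shows that $\lambda=h$ on $fT_{c_i}^{\pm1}(\mathcal H)$. By induction on word length, $\lambda$ and $h$ agree on any prescribed finite set of nonseparating curves.

Each $W\in\X$ is a neighborhood of a chain of $2p$ curves. Prescribing these curves gives $h_W(W)=h(W)$, so $\psi(W)$ is isotopic to the interior of $h(W)$. The statement about $\psi(W^c)$ was proved at the start of the section.
\end{proof}

\section{Normal subgroups}\label{sec:groups}

In this section we derive Theorem~\ref{main} from Theorem~\ref{models}. As in \cite{BM}, we work with supports of subgroups rather than of single elements.

\subsection{Non-abelian supports}

Let $\Gamma(\Sigma)$ be the kernel of the action of $\Mod(\Sigma)$ on $H_1(\Sigma;\Z/3)$. We use the following results from Ivanov's book \cite{Iv92}.
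\begin{itemize}
\item An element of $\Gamma(\Sigma)$ that preserves a multicurve fixes each of its curves and each complementary component.
\item Each subgroup $G\le\Gamma(\Sigma)$ preserves a multicurve $\sigma$ such that, on each complementary component, $G$ induces a group that is trivial, is generated by one pseudo-Anosov element, or contains two independent pseudo-Anosov elements.
\item High powers of two independent pseudo-Anosov elements generate a free group of rank two whose nontrivial elements are pseudo-Anosov. The centralizer of a pseudo-Anosov element is virtually cyclic.
\end{itemize}
Make $\sigma$ geodesic, and let $D(G)$ be the union of the components on which $G$ induces independent pseudo-Anosov elements. This set is a domain or is empty. Let $G''$ denote the second derived subgroup.

\begin{lemma}\label{supports}
Let $G_1,G_2\le\Gamma(\Sigma)$.
\begin{enumerate}
\item If $G_1\le G_2$, then $D(G_1)\subset D(G_2)$.
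\item If $G_1$ and $G_2$ commute, then $D(G_1)\cap D(G_2)=\emptyset$.
\item If $D(G_1)\cap D(G_2)=\emptyset$, then $G_1''$ and $G_2''$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $[G,G]$ is the product of an element supported in $D(G)$ and a multitwist about $\sigma$. Such multitwists centralize $G$, so $G''$ is supported in $D(G)$. This proves (3).

The group $G''$ still induces a pseudo-Anosov element on each component of $D(G)$. So a simple closed geodesic misses $D(G)$ exactly when $G''$ fixes its isotopy class. This proves (1). It also shows that $D(G)$ is independent of $\sigma$ and is natural under conjugation.

For (2), each $G_i$ preserves the support of the other, and so fixes its boundary curves. The boundary of each support therefore misses the other support, and two components that meet must coincide. On a common component the two groups would induce commuting groups, each containing independent pseudo-Anosov elements. This is impossible.
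\end{proof}

\begin{lemma}\label{normalrich}
A normal subgroup $N$ of $\Mod(S_g)$ or $\MCG(S_g)$ with $\hat g(N)\le k<g$ is $k$-rich. If $H$ is $k$-rich, then every large region is the support of two independent partial pseudo-Anosov elements of $H$.
\end{lemma}

\begin{proof}
We use the commutator trick of \cite[Section 6.2]{BM}. It shows that if a pure normal subgroup contains an element with one component nonperipheral in a region $Q$, and with all other components inside $Q$ or disjoint from it, then it contains two independent partial pseudo-Anosov elements with support $Q$. Apply this to $N\cap\Gamma(S_g)$, first with the region $Q$ in the definition of $\hat g$, and then with a region of type $(k,1)$ containing $Q$. All regions of type $(k,1)$ lie in one $\Mod(S_g)$-orbit, so $N$ is $k$-rich.

Now let $W$ be large. Every nonperipheral curve of $W$ meets the interior of some region of type $(k,1)$ in $W$ essentially. So the elements of $H\cap\Gamma(S_g)$ supported in $W$ induce a group on $W$ that fixes no such curve and is not cyclic. By Ivanov's results it contains independent pseudo-Anosov elements.
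\end{proof}

\subsection{Proof of the theorem}

There are finitely many targets up to homeomorphism, and $S_g$ is one of them. Fix $e\geq1$ such that $x^e\in\Gamma(\Sigma)$ for every target $\Sigma$ and every $x\in\MCG(\Sigma)$.

Fix also a finite set $\X_0$ of regions of type $(2k+1,1)$ such that only the identity of $\MCG(S_g)$ preserves every member. Such a set exists because two regions with filling boundaries have finite common stabilizer, and the action on all regions of this type is faithful \cite[Section 3]{BM}.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove (2) first. Let $\X$ consist of the regions $W$ and $f(W)$, for $W\in\X_0$ and $f\in F$. Take $\E$ from Theorem~\ref{models}.

For each $W\in\E$ choose independent partial pseudo-Anosov elements $a_W,b_W\in H$ with support $W$. Choose words $u_W$ and $v_W$ in $a_W^e$ and $b_W^e$ that lie in the second derived subgroup of the free group on these two letters and that again represent independent partial pseudo-Anosov elements with support $W$. By Lemma~\ref{supports}(2) in $S_g$, the pairs $\{u_V,v_V\}$ and $\{u_W,v_W\}$ commute only if $V$ and $W$ are disjoint.

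Let $E$ be a ball in the group generated by $F$ and all the $a_W$ and $b_W$, with respect to these generators. Take its radius to be at least the length of each of the finitely many commutators used below. If $\phi$ is a local embedding of $E$, then a word of at most this length is trivial if and only if the corresponding word in the $\phi$-images is trivial. For $W\in\E$ put
\[
G_W=\langle\,\phi(a_V)^e,\ \phi(b_V)^e : V\in\E,\ V\subset W\,\rangle,\qquad \psi(W)=D(G_W).
\]

We check that $\psi$ is a model. Condition (M1) follows from Lemma~\ref{supports}(1). If $V$ and $W$ are disjoint, the generators of $G_V$ commute with those of $G_W$, and so $\psi(V)\cap\psi(W)=\emptyset$. Conversely, if $\psi(V)\cap\psi(W)=\emptyset$, then $G_V''$ and $G_W''$ commute. Hence $\phi(u_V),\phi(v_V)$ commute with $\phi(u_W),\phi(v_W)$. The same relations then hold in $H$, so $V$ and $W$ are disjoint. The case $V=W$ shows that $\psi(W)$ is nonempty.

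Let $h\colon S_g\to\Sigma$ be the homeomorphism given by Theorem~\ref{models}. Let $f\in F$ and $W\in\X_0$. For $V\subset W$, the elements $fa_Vf^{-1}$ and $fb_Vf^{-1}$ are supported in $f(W)$. It follows that $\phi(f)G_W\phi(f)^{-1}$ commutes with $G_{f(W)^c}$. By Lemma~\ref{supports}(2), the geodesic representative of $\phi(f)(\psi(W))$ misses $\psi(f(W)^c)$. The latter set is dense in the complement of $\psi(f(W))$, so
\[
\phi(f)(h(W))\subset h(f(W))
\]
up to isotopy. Both regions have type $(2k+1,1)$, so they are equal. Thus $f^{-1}h^{-1}\phi(f)h$ preserves every member of $\X_0$, and $\phi(f)=hfh^{-1}$. This proves (2).

For (1), let $F_0\subset H$ contain one partial pseudo-Anosov element with support $W$ for each $W\in\X_0$. The centralizer of $F_0$ in $\MCG(S_g)$ is trivial. An injective homomorphism restricts to a local embedding of every finite set. So by (2), it is conjugation by some homeomorphism on each finite set $F\supset F_0$. The isotopy class of that homeomorphism is determined by the restriction to $F_0$, and is therefore the same for all $F$.
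\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J. Aramayona and C. J. Leininger, Finite rigid sets in curve complexes, \emph{J. Topol. Anal.} 5 (2013), 183--203.

\bibitem{BeM} J. Behrstock and D. Margalit, Curve complexes and finite index subgroups of mapping class groups, \emph{Geom. Dedicata} 118 (2006), 71--85.

\bibitem{BMK} T. E. Brendle and D. Margalit, Commensurations of the Johnson kernel, \emph{Geom. Topol.} 8 (2004), 1361--1384; addendum, 12 (2008), 97--101.

\bibitem{BM} T. E. Brendle and D. Margalit, Normal subgroups of mapping class groups and the metaconjecture of Ivanov, \emph{J. Amer. Math. Soc.} 32 (2019), 1009--1070; arXiv:1710.08929.

\bibitem{CMM} M. Clay, J. Mangahas and D. Margalit, Right-angled Artin groups as normal subgroups of mapping class groups, \emph{Compos. Math.} 157 (2021); arXiv:2001.10587.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

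\bibitem{Gu} A. Gurieva, Self measurable embeddings of mapping class groups, arXiv:2610.12054.

\bibitem{He} S. Hensel, Rigidity and flexibility for handlebody groups, arXiv:1608.03094.

\bibitem{HW} C. Horbez and R. D. Wade, Commensurations of subgroups of $\mathrm{Out}(F_N)$, \emph{Trans. Amer. Math. Soc.} 373 (2020), 2699--2742.

\bibitem{HT} J. Huang and B. Tshishiku, Finite rigid sets and the separating curve complex, arXiv:2109.06986.

\bibitem{Ir} E. Irmak, Superinjective simplicial maps of complexes of curves and injective homomorphisms of subgroups of mapping class groups, \emph{Topology} 43 (2004), 513--541.

\bibitem{IrM} E. Irmak and J. D. McCarthy, Injective simplicial maps of the arc complex, \emph{Turkish J. Math.} 34 (2010), 339--354.

\bibitem{Iv92} N. V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Iv97} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, \emph{Internat. Math. Res. Notices} (1997), no. 14, 651--666.

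\bibitem{IM} N. V. Ivanov and J. D. McCarthy, On injective homomorphisms between Teichm\"uller modular groups I, \emph{Invent. Math.} 135 (1999), 425--486.

\bibitem{Ki} Y. Kida, Injections of the complex of separating curves into the Torelli complex, arXiv:0911.3926.

\bibitem{Mc} A. McLeay, Geometric normal subgroups in mapping class groups of punctured surfaces, \emph{New York J. Math.} 25 (2019), 839--888.

\bibitem{Pu} A. Putman, A note on the connectivity of certain complexes associated to surfaces, \emph{Enseign. Math.} (2) 54 (2008), 287--301.

\bibitem{Sh} K. J. Shackleton, Combinatorial rigidity in curve complexes and mapping class groups, \emph{Pacific J. Math.} 230 (2007), 217--232.

\end{thebibliography}

\end{document}
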